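\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ho}{\widehat{\mathfrak{o}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sobolev and pointwise regularity of solutions]
{Sobolev and pointwise regularity in the cohomological equation for locally Hamiltonian flows}
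\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $Xu=f$ on a minimal component of a locally Hamiltonian flow with perfect saddles and arbitrary saddle connections. Fr\k{a}czek and Kim determined when a H\"older solution $g$ of the associated equation over an interval exchange gives a H\"older solution $u$ on the surface. We answer this question in the Sobolev--Besov spaces $B^s_{p,p}$ for all $1\le p\le\infty$. Our conditions are necessary and sufficient, the smoothness required of $f$ is the least possible for each flow, and the range of $s$ cannot be enlarged. If there are no saddle connections and $m$ is the largest multiplicity of a saddle, then $s+m-2$ derivatives of $f$ suffice, in place of $ms+m-2$.

For almost every flow we also show that regularity has to be checked at one point only. If a measurable solution has a Taylor expansion of order $r$ in the mean at one point off the saddles and their connections, then it is H\"older of every order less than $r$ near all such points. This leads to a formula for the Sobolev exponent of a solution, for every $p$.
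\end{abstract}
\maketitle

\section{Introduction}

Let $\psi_\R$ be a smooth flow with generator $X$ on a compact connected oriented surface $M$. Assume that it preserves a smooth area form and has finitely many fixed points. In a chart where the area form is $V\,dx\wedge dy$ we have $X=V^{-1}(H_y\partial_x-H_x\partial_y)$ for a local Hamiltonian $H$. Unless stated otherwise, every saddle $\sigma$ is \emph{perfect}: in some \emph{singular chart} $z=x+iy$ centred at $\sigma$ we have $H=\Im z^{m_\sigma}$, where $m_\sigma\ge2$ is the multiplicity. In this chart
\[
X=X_0/V,\qquad X_0=m_\sigma\big(\bar z^{\,m_\sigma-1}\partial_z+z^{m_\sigma-1}\partial_{\bar z}\big).
\]
We allow all saddle connections, including those between different saddles. Fix a minimal component $M'$ that contains a saddle, and let $m$ be the largest multiplicity of a saddle in $M'$. Let $M^\circ$ be $M'$ with the saddles and saddle connections removed. It is an open invariant set in which every orbit is dense. Our subject is the regularity of solutions of the cohomological equation $Xu=f$ on $M'$.

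Forni \cite{Fo1,Fo2} solved this equation for typical minimal flows, with $f$ in Sobolev spaces that are weighted at the saddles. The corresponding equation over interval exchanges was solved by Marmi, Moussa and Yoccoz \cite{MMY}, and H\"older solutions were obtained in \cite{MY}. Local $C^\infty$ solutions go back to Roussarie \cite{Ro}.

The work closest to ours is that of Fr\k{a}czek and Kim \cite{FK1}, who removed the weights and allowed saddle loops. Suppose that the equation over the first return map has a solution $g\in C^r$ and that $f\in C^{k_r}$, where $k_r=\lceil\max\{mr+m-2,\,r+1\}\rceil$. Theorems 1.2 and 1.3 of \cite{FK1} say that $u$ is then of class $C^r$ if and only if finitely many local invariant distributions vanish on $f$. In \cite{FK2} the same authors found, for almost every flow and under the same assumption on $f$, the global obstructions to the existence of $g$.

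We improve the theorems of \cite{FK1} in three ways. We pass from H\"older spaces to unweighted Sobolev--Besov spaces. We find the exact smoothness needed of $f$, which turns out to depend on the saddle connections. Finally, for almost every flow, we replace the regularity of $g$ by a condition at a single point.

\subsection{Special representation and two cohomological equations}
Let $I$ be a transversal arc with closure in $M^\circ$, parametrized by the local Hamiltonian. The first return map $T:I\to I$ is an interval exchange transformation (IET) of $d$ intervals $I_\alpha=[l_\alpha,r_\alpha)$; see \cite[Section~4]{KOZ} for a proof in our generality. Let $\varphi_f(y)$ be the integral of $f$ along the orbit from $y$ to $Ty$. The measurable solutions of $Xu=f$ on $M^\circ$ correspond to the measurable solutions of
\begin{equation}\label{eq:iet}
g\circ T-g=\varphi_f\quad\text{a.e.\ on }I.
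\end{equation}
The solution $u=u_{g,f}$ that corresponds to $g$ is given by
\begin{equation}\label{eq:box}
u(\psi_\tau y)=g(y)+\int_0^\tau f(\psi_{\tau'}y)\,d\tau'.
\end{equation}
Functions that agree almost everywhere are identified throughout.

\subsection{The scale of smoothness}
Let $1\le p\le\infty$ and $s>0$, let $N>s$ be an integer, and let $\Omega\subset\R^D$ be open. Write $\Delta_h^N$ for the $N$-th difference with step $h$ and put
\[
[v]_{s,\Omega}=\Big(\iint_{[x,x+Nh]\subset\Omega}\frac{|\Delta_h^Nv(x)|^p}{|h|^{sp+D}}\,dx\,dh\Big)^{1/p}.
\]
For $p=\infty$ take the essential supremum of $|\Delta^N_hv(x)|/|h|^s$. The space $B^s_p(\Omega)$ has the norm $\|v\|_{L^p(\Omega)}+[v]_{s,\Omega}$. On Lipschitz domains it is the Besov space $B^s_{p,p}$. Thus $B^s_2=H^s$ for all $s$. For non-integer $s$ we have $B^s_p=W^{s,p}$ and $B^s_\infty=C^s$. For integer $s$, $B^s_\infty$ is the Zygmund class.

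Let $M'_e$ be $M'$ cut open along its saddle connections. We write $u\in B^s_p(M'_e)$ if every point of $M'$ has a neighbourhood $U$, which is a flow box or a disc in a singular chart, such that $u\in B^s_p(U\cap M^\circ)$. A finite cover gives a norm. When the connections lie in the boundary of $M'$, $M'_e$ is the end compactification used in \cite{FK1}. If a connection has $M'$ on both sides, no matching across it is required. If $M'$ contains no connection, then $M'_e=M$.

Following Calder\'on and Zygmund \cite{CZ}, we write $u\in T^r(x_0)$ if, in a chart around $x_0$, there is a polynomial $Q$ with
\[
\rho^{-2}\int_{|x-x_0|<\rho}|u-Q|=O(\rho^r)\quad\text{as }\rho\to0.
\]
This is weaker than pointwise H\"older regularity of order $r$ at $x_0$.

\subsection{Invariant distributions and chains of sectors}\label{sec:dist}
We recall the distributions of \cite{FK1}. Fix a saddle $\sigma$ and write $\nu=m_\sigma$. For $k\ge0$ let
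\[
\ho(\sigma,k)=k-\nu+2,\qquad \fo(\sigma,k)=\ho(\sigma,k)/\nu.
\]
Let $P=\sum_ac_az^a\bar z^{k-a}$ be homogeneous of degree $k$. For $0\le i\le\min\{k,\nu-2\}$ with $i\not\equiv k+1\bmod\nu$, put
\begin{equation}\label{eq:d}
\fd^k_i(P)=k!\sum_{0\le n\le(k-i)/\nu}\binom{-(i+1)/\nu}{n}\binom{(k-i-\nu+1)/\nu}{n}^{-1}c_{i+n\nu}.
\end{equation}
The separatrices divide the chart into the sectors $S_l=\{\pi l/\nu<\arg z<\pi(l+1)/\nu\}$, $0\le l<2\nu$. For a function $v$ with bounded support and $h>0$, let $\varphi_lv(h)$ be the integral of $v$ along the orbit $S_l\cap\{|H|=h\}$ of $X_0$. Let $\xi_a(h)=h^a$ for $a\notin\Z$ and $\xi_a(h)=-h^a\log h$ for $a\in\Z$. We use two facts from \cite[Sections 4.2 and 4.3]{FK1}, where the functionals $\fC^k_l$ are computed explicitly.
\begin{itemize}
\item[(F1)] If $\chi\in C_c^\infty$ equals $1$ near $0$, then
$\varphi_l(\chi P)-\frac{\fC^k_l(P)}{\nu^2k!}\,\xi_{\fo(\sigma,k)}$ is smooth up to $h=0$.
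\item[(F2)] For each $k$, the functionals $\fC^k_l$, $0\le l<2\nu$, span the same space as the functionals $\fd^k_i$.
\end{itemize}
Let $\tilde f=\chi_\sigma fV$, where $\chi_\sigma$ is a cut-off function with small support that equals $1$ near $\sigma$. The distributions $\fd^k_{\sigma,i}(f)$ and $\fC^k_{\sigma,l}(f)$ are the values of $\fd^k_i$ and $\fC^k_l$ on the Taylor term of degree $k$ of $\tilde f$ at $0$.

For $f\in B^t_p$ this term exists when $k<t-2/p$. We also need the borderline case $k=t-2/p$. Fix a Schwartz function $\phi$ whose Fourier transform has compact support and equals $1$ near $0$. Let $P_{j,k}$ be the Taylor term of degree $k$ at $0$ of $\tilde f*4^j\phi(2^j\cdot)$. If $\fD$ is one of the above functionals, with upper index $k$, we write
\[
\fD(f)\approx_p0\quad\text{if}\quad\big(\fD(P_{j,k})\big)_{j\ge0}\in\ell^p.
\]
If $p<\infty$ and $k<t-2/p$, this means just that $\fD(f)=0$. If $p=\infty$ and $f\in C^k$, it always holds.

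Say that a sector $S'\subset M'$ \emph{follows} a sector $S\subset M'$ if the orbits leaving $S$ run along a saddle connection into $S'$. This relation has no cycles, because a cycle would be bordered by periodic orbits in $M'$. Hence it divides the sectors of $M'$ into finite \emph{chains}. The multiplicity of a sector is that of its saddle. Let $\mu$ be the largest number such that some chain contains two sectors of multiplicity at least $\mu$. Put $\mu=1$ if $M'$ contains no saddle connection. When all connections are loops, as in \cite{FK1}, $\mu$ is the largest multiplicity of a saddle with a loop in $M'$.

\subsection{Main results}
For $1\le p\le\infty$ and $s>0$ let
\[
s_0=\frac{m-2}{(m-1)p},\qquad
t_*=\max\Big\{s+m-2,\ \ \mu s+(\mu-2)\Big(1-\frac1p\Big)\Big\}.
\]
Note that $s_0=0$ if $p=\infty$ or if all saddles are simple.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, $s>s_0$ and $f\in B^{t_*}_p(M)$. Let $g$ be a measurable solution of \eqref{eq:iet}. Then $u_{g,f}\in B^s_p(M'_e)$ if and only if $g\in B^s_p(I)$ and the following two conditions hold.
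\begin{itemize}
\item[(D)] For every saddle $\sigma\in M'$ and all $k,i$,
\[
\fd^k_{\sigma,i}(f)=0\ \text{ if }\ \ho(\sigma,k)<s-\tfrac2p,\qquad
\fd^k_{\sigma,i}(f)\approx_p0\ \text{ if }\ \ho(\sigma,k)=s-\tfrac2p.
\]
\item[(C)] For every saddle $\sigma$ with $m_\sigma\le\mu$, every sector $S_l\subset M'$ of $\sigma$ and all $k$,
\[
\fC^k_{\sigma,l}(f)=0\ \text{ if }\ \fo(\sigma,k)<s-\tfrac1p,\qquad
\fC^k_{\sigma,l}(f)\approx_p0\ \text{ if }\ \fo(\sigma,k)=s-\tfrac1p.
\]
\end{itemize}
In that case
\[
\|u_{g,f}\|_{B^s_p(M'_e)}\le C\big(\|g\|_{B^s_p(I)}+\|f\|_{B^{t_*}_p(M)}+\mathcal N(f)\big),
\]
where $\mathcal N(f)$ is the sum of the $\ell^p$ norms of the sequences in the equality cases, if there are any.
\end{theorem}

For $p=\infty$ we have $t_*\le ms+m-2\le k_s$. So, for non-integer $s$ and $f\in C^{k_s}$, we recover the criterion of \cite{FK1}. The number $t_*$ is smaller than $ms+m-2$ unless two sectors of maximal multiplicity lie in one chain. Neither $t_*$ nor $s_0$ can be lowered.

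\begin{theorem}[optimality]\label{thm:opt}
\begin{itemize}
\item[(a)] For every flow, all $p$, all $s>s_0$ and all $0<t<t_*$ there is $f\in B^t_p(M)$ with $\varphi_f=0$ such that $Xu=f$ has no solution in $B^s_p(M'_e)$. Moreover, $f$ is a limit in $B^t_p$ of functions $Xw$ with $w\in C_c^\infty(M^\circ)$. Thus every invariant distribution that is continuous on $B^t_p$ vanishes on $f$.
\item[(b)] Let $m\ge3$, $p<\infty$ and $0<s\le s_0$. There are a flow without saddle connections and with largest multiplicity $m$, a function $f\in C^\infty(M)$ that is flat at the saddles, and a solution $g\in B^s_p(I)$ of \eqref{eq:iet}, such that $u_{g,f}\notin B^s_p(M)$.
\end{itemize}
\end{theorem}

We turn to the hypothesis on $g$. Let $\cP_n$ be the partition of $I$ by the points $T^{-j}l_\alpha$, $0\le j<n$, and let $\vep_n$ be the length of its shortest atom. We say that $T$ satisfies the \emph{Roth condition} if it satisfies Keane's condition ($T^nl_\alpha\ne l_\beta$ for $n\ge1$ and $l_\beta$ in the interior of $I$) and
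\[
\vep_n\ge n^{-1-o(1)}\quad\text{as }n\to\infty.
\]
This is equivalent to the first of the three conditions that define Roth type in \cite{MMY}; see \cite{Kim} and \cite[Proposition~C.1]{MMY2}. It therefore holds for almost every IET with a given irreducible permutation.

\begin{theorem}[regularity from one point]\label{thm:point}
Assume that $T$ satisfies the Roth condition. Let $r>0$ and $f\in B^t_\infty(M)$ with $t=\max\{mr+m-2,\,r+1\}$; for instance, let $f\in C^{k_r}(M)$. Let $g$ be a measurable solution of \eqref{eq:iet}. Suppose that $u_{g,f}\in T^r(x_0)$ for one point $x_0\in M^\circ$, or that $u_{g,f}$ is of class $B^r_1$ on one non-empty open subset of $M^\circ$. Then $g\in C^\varrho(I)$ and $u_{g,f}\in C^\varrho_{\mathrm{loc}}(M^\circ)$ for every $0<\varrho<r$.

For $f\in C^\infty(M)$ the same holds when the saddles are not perfect, provided that $H$ is real analytic in some smooth chart around each of them.
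\end{theorem}

Some arithmetic condition is necessary here, by Proposition~\ref{prop:liou}. Together, Theorems \ref{thm:main} and \ref{thm:point} determine the regularity of a solution in the whole scale.

\begin{corollary}\label{cor:exp}
Assume that $T$ satisfies the Roth condition, that $f\in C^\infty(M)$ and that $g$ is a measurable solution of \eqref{eq:iet}. Let $\alpha_0=\sup\{r>0:g\in C^r(I)\}$, with $\sup\emptyset=0$. Let
\begin{align*}
\alpha_1&=\inf\{\fo(\sigma,k):\fC^k_{\sigma,l}(f)\ne0\text{ for a sector }S_l\subset M'\text{ of }\sigma\},\\
\alpha_2&=\inf\{\ho(\sigma,k):\sigma\in M',\ \fd^k_{\sigma,i}(f)\ne0\text{ for some }i\}.
\end{align*}
\begin{itemize}
\item[(a)] At every $x\in M^\circ$ we have $\sup\{r>0:u_{g,f}\in T^r(x)\}=\alpha_0$.
\item[(b)] Let $s>s_0$ and $s_p=\min\{\alpha_0,\ \alpha_1+\frac1p,\ \alpha_2+\frac2p\}$. Then $u_{g,f}\in B^s_p(M'_e)$ if $s<s_p$, and $u_{g,f}\notin B^s_p(M'_e)$ if $s>s_p$.
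\end{itemize}
\end{corollary}

The three terms of $s_p$ come from singularities on sets of codimension $0$, $1$ and $2$.

\subsubsection*{The minimal case}
Without saddle connections the local conditions need not be assumed.

\begin{corollary}\label{cor:min}
Suppose that $M'$ contains no saddle connection, so that $M'=M$.
\begin{itemize}
\item[(a)] If $s>s_0$, $f\in B^{s+m-2}_p(M)$ and $g\in B^s_p(I)$ solves \eqref{eq:iet}, then $u_{g,f}\in B^s_p(M)$ and
$\|u_{g,f}\|_{B^s_p}\le C(\|g\|_{B^s_p}+\|f\|_{B^{s+m-2}_p})$.
\item[(b)] Under the hypotheses of Theorem~\ref{thm:point}, with perfect saddles, $u_{g,f}\in C^\varrho(M)$ for all $\varrho<r$, and $\fC^k_{\sigma,l}(f)=0$ whenever $\fo(\sigma,k)<r$.
\end{itemize}
\end{corollary}

By (a), simple saddles cause no loss of derivatives. By (b), a non-zero distribution $\fC^k_{\sigma,l}(f)$, although supported at $\sigma$, limits the regularity of the solution at every point of $M^\circ$. The bounded loss in (a) does not extend to all analytic saddles; see Remark~\ref{rem:finger}.

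\subsection{Structure of the paper}
Section~\ref{sec:spaces} describes Besov functions near the vertex of a cone by dyadic annuli, a method that goes back to Kondrat'ev \cite{Ko}. In Section~\ref{sec:local} we apply it to the local solutions around a saddle, which are essentially those of \cite{FK1}. Section~\ref{sec:global} proves Theorems \ref{thm:main} and \ref{thm:opt}(a). The saving of derivatives comes from entering each chain from both ends. The use of both time directions is familiar from the regularity theory for hyperbolic systems \cite{LMM}. Section~\ref{sec:point} proves Theorem~\ref{thm:point} and the corollaries. The remaining counterexamples are in the appendix.

\section{Besov functions near the vertex of a cone}\label{sec:spaces}

We use the following standard facts. In the first two, $\Omega$ is a bounded connected Lipschitz domain.
\begin{itemize}
\item[(B1)] The space $B^s_p(\Omega)$ does not depend on $N>s$. It consists of the restrictions of elements of $B^s_{p,p}(\R^D)$, and it equals the real interpolation space $(L^p(\Omega),W^{N,p}(\Omega))_{s/N,p}$ \cite{DS,Tr}. In particular, multiplication by smooth functions, composition with diffeomorphisms and submersions, and integration in one variable are bounded on these spaces.
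\item[(B2)] For $v\in B^s_p(\Omega)$ we have $[v]_{s,\Omega}\asymp\inf_{\deg Q<N}\|v-Q\|_{B^s_p(\Omega)}$. This Whitney inequality holds because $B^s_p(\Omega)\subset L^p(\Omega)$ is compact and the seminorm vanishes exactly on the polynomials of degree less than $N$. It gives $[v]_{s,\Omega}\lesssim[v]_{t,\Omega}$ for $s\le t<N$.
\item[(B3)] For an interval $J$ let
\[
E(v,J)=\inf_{\deg Q<N}\frac1{|J|}\int_J|v-Q|.
\]
If $0<\varrho<N$ and $E(v,J)\le C|J|^\varrho$ for all short subintervals $J$ of an open interval $J_0$, then $v$ is locally of class $B^\varrho_\infty$ on $J_0$ \cite{Ca,JTW}.
\end{itemize}
A change of variables gives
\begin{equation}\label{eq:scale}
[v(\lambda\,\cdot)]_{s,\Omega}=\lambda^{s-D/p}[v]_{s,\lambda\Omega}.
\end{equation}

Let $K=\bigcup_aK_a$ be a connected finite union of open convex cones in $\R^D$, $D\in\{1,2\}$, with vertex $0$. We say that $v$ is \emph{of class $B^s_p$ at the vertex} if $v\in B^s_p(K\cap\{|x|<\vep\})$ for some $\vep>0$. Fix $\Lambda>1$ and put
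\[
A=\{\Lambda^{-1}<|x|<\Lambda\},\qquad\omega_j(v;K_a)=[v(\Lambda^{-j}\cdot)]_{s,K_a\cap A}.
\]
Conditions on sequences will concern large $j$ only.

\begin{lemma}\label{lem:loc}
Suppose that $v\in B^s_p(K_a\cap\Lambda^{-j}A)$ for all $a$ and all $j\ge j_0$. Then $v$ is of class $B^s_p$ at the vertex of $K$ if and only if $\big(\Lambda^{j(s-D/p)}\omega_j(v;K_a)\big)_j\in\ell^p$ for every $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, the condition says that $b_j=\sum_a[v]_{s,K_a\cap\Lambda^{-j}A}$ is in $\ell^p$. It is necessary because the annuli have bounded overlap.

Assume it, and let $\mathbb B_j=\{|x|<\Lambda^{1-j}\}$. By (B2), on each set $K_a\cap\Lambda^{-j}A$ the function $v$ is within $C\Lambda^{-js}b_j$, in $L^p$, of a polynomial of degree less than $N$. Compare these polynomials on the overlaps, using the equivalence of norms on polynomials of bounded degree. This gives polynomials $Q_j$ with
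\[
\|v-Q_j\|_{L^p(K\cap\Lambda^{-j}A)}+\|Q_{j+1}-Q_j\|_{L^p(\mathbb B_j)}\lesssim\Lambda^{-js}(b_j+b_{j+1}).
\]
For $n\ge j$ we have $|v-Q_j|\le|v-Q_n|+\sum_{j\le i<n}|Q_{i+1}-Q_i|$, and $\Lambda^{-n}A\subset\mathbb B_i$ for $i\le n$. Hence
\[
e_j:=\Lambda^{js}\|v-Q_j\|_{L^p(K\cap\mathbb B_j)}\lesssim\sum_{i\ge j}\Lambda^{-(i-j)s}b_i.
\]
So $(e_j)\in\ell^p$, and $v\in L^p(K\cap\mathbb B_{j_0})$.

Now consider the segments $[x,x+Nh]\subset K\cap\mathbb B_{j_0+1}$. If $|h|<c|x|$, with $c$ small, the segment lies in one of the sets $K_a\cap\Lambda^{-j}A$. Such segments contribute at most $\|(b_j)\|_{\ell^p}$ to the seminorm. If $|h|\ge c|x|$ and $\Lambda^{-j-1}<|h|\le\Lambda^{-j}$, the segment lies in $\mathbb B_{j'}$, where $j'=\max\{j-C,j_0\}$ for a fixed integer $C$. Since $\Delta_h^NQ_{j'}=0$, these segments contribute $O(e_{j'})$. Taking the $\ell^p$ norm in $j$ finishes the proof.
\end{proof}

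The next lemma provides a Taylor polynomial that depends on the scale. It lets us treat the borderline cases together with all the others.

\begin{lemma}\label{lem:jet}
Let $f\in B^t_p(\R^2)$, $\gamma=t-2/p$ and $A=\{1/2<|z|<2\}$. Let $P_{j,k}$ be the Taylor term of degree $k$ at $0$ of $f_j=f*4^j\phi(2^j\cdot)$, and let $P_j=\sum_{0\le k\le\gamma}P_{j,k}$. There is a non-negative sequence $(a_n)\in\ell^p$ such that
\begin{gather}
|P_{j+1,k}-P_{j,k}|\le2^{j(k-\gamma)}a_j\qquad(0\le k\le\gamma),\label{eq:jet1}\\
\|(f-P_j)(2^{-i}\cdot)\|_{B^t_p(A)}\lesssim2^{-i\gamma}\sum_{n=\min\{i,j\}}^{j+2}a_n\qquad(0\le i\le j+2).\label{eq:jet2}
\end{gather}
\end{lemma}

\begin{proof}
Let $v_0=f_0$ and $v_n=f_n-f_{n-1}$. By the Littlewood--Paley description of $B^t_p$, the numbers $c_n=2^{nt}\|v_n\|_{L^p}$ form a sequence in $\ell^p$. Bernstein's inequality gives $\|D^kv_n\|_\infty\lesssim2^{n(k-\gamma)}c_n$, and \eqref{eq:jet1} follows.

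Let $k'$ be the least non-negative integer greater than $\gamma$. Write $f-P_j=(f_j-P_j)+\sum_{n>j}v_n$ and apply Taylor's formula to $f_j$. We get
\[
2^{j\gamma}\|(f-P_j)(2^{-j}\cdot)\|_{L^p(A)}\lesssim\sum_{n\le j}2^{-(j-n)(k'-\gamma)}c_n+\sum_{n>j}2^{-(n-j)t}c_n.
\]
The right side is in $\ell^p$. So is $2^{j\gamma}[(f-P_j)(2^{-j}\cdot)]_{t,A}=[f]_{t,2^{-j}A}$. After enlarging $(a_n)$ we thus have $\|(f-P_i)(2^{-i}\cdot)\|_{B^t_p(A)}\le2^{-i\gamma}a_i$. It remains to add $(P_i-P_j)(2^{-i}\cdot)$. By \eqref{eq:jet1}, its term of degree $k$ is bounded by $2^{-i\gamma}\sum_n2^{(n-i)(k-\gamma)}a_n$, with $n$ between $i$ and $j$. As $n\ge i-2$ and $k\le\gamma$, this proves \eqref{eq:jet2}.
\end{proof}

\begin{remark}\label{rem:seq}
By \eqref{eq:jet1}, $|P_j|=O(1+j)$. If $k<\gamma$, then $P_{j,k}$ tends to the Taylor term $P_{\infty,k}$ of $f$, and $2^{j(\gamma-k)}|P_{j,k}-P_{\infty,k}|$ is in $\ell^p$. Thus, for a linear functional $\fD$, the condition
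\begin{equation}\label{eq:Z}
\big(2^{j(\gamma-k)}\fD(P_{j,k})\big)_j\in\ell^p
\end{equation}
means $\fD(P_{\infty,k})=0$ when $k<\gamma$. When $k=\gamma$ it is the condition denoted by $\approx_p0$.
\end{remark}

\section{Local analysis around saddles}\label{sec:local}

In this section $m\ge2$ is the multiplicity of one saddle and $H=\Im z^m$. Fix an integer $N$ larger than all smoothness indices in use. On the line we take differences of order $N$ and $\Lambda=2^m$. In the plane we take differences of order $mN$ and $\Lambda=2$, and $A$ denotes the planar annulus. Fix $\chi\in C_c^\infty(\{|z|<1\})$ equal to $1$ for $|z|\le1/2$.

\subsection{Local solutions and first integrals}
The ray $\arg z=\pi l/m$ is outgoing for even $l$ and incoming for odd $l$. Surround it by the convex cone
\[
K_l=\{z\ne0:|\arg z-\pi l/m|<2\pi/(3m)\}.
\]
In the coordinate $\zeta=(-1)^lz^m$ this cone is $\{|\arg\zeta|<2\pi/3\}$, and $X_0=(-1)^lm^2|\zeta|^{2-2/m}\partial_{\Re\zeta}$. For $v$ with bounded support put, in this coordinate,
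\[
F_lv(\zeta)=\frac{(-1)^{l+1}}{m^2}\int_0^\infty v(\zeta+x)\,|\zeta+x|^{2/m-2}\,dx.
\]
Then $X_0F_lv=v$ on $K_l$. The two half-orbits of a point make up its orbit, so
\begin{equation}\label{eq:jump}
F_{l+1}v-F_lv=(-1)^l(\varphi_lv)(|H|)\quad\text{on }K_l\cap K_{l+1}.
\end{equation}
For $\lambda>0$ we have
\begin{equation}\label{eq:hom}
F_l(v(\lambda\,\cdot))=\lambda^{m-2}(F_lv)(\lambda\,\cdot),\qquad
\varphi_l(v(\lambda\,\cdot))=\lambda^{m-2}(\varphi_lv)(\lambda^m\cdot).
\end{equation}
From now on $K$ is $K_l$ or one of its halves $K_l\cap S_l$, $K_l\cap S_{l-1}$. We write $\omega_j(v)$ for $\omega_j(v;K)$ or for $\omega_j(v;(0,\infty))$.

\begin{lemma}\label{lem:ann}
Let $v\in B^t_p(\R^2)$ be supported in $\overline A$. Then $F_lv=0$ for $|z|\ge4$, $\varphi_lv=0$ on $(2^m,\infty)$, and $F_lv=\Phi\circ H$ for $|z|<1/2$, where
\[
\|F_lv\|_{B^t_p(K_l\cap\{1/4<|z|<8\})}+\|\Phi\|_{B^t_p(-1,1)}+\|\varphi_lv\|_{B^t_p(0,4^m)}\lesssim\|v\|_{B^t_p}.
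\]
\end{lemma}

\begin{proof}
On $K_l$ we have $|\zeta+x|\ge\frac{\sqrt3}2|\zeta|$ for $x\ge0$, and on $\overline A$ we have $|H|\le2^m$. This gives the two vanishing statements. If $|z|<1/2$, then $v$ vanishes on the segment from $\zeta$ to $i\Im\zeta$. Hence the integral may be started at $i\Im\zeta$, and it depends only on $H$. Each of the three operators consists of a change of variables and a multiplication that are smooth on the support of $v$, followed by an integration in $\Re\zeta$ over a bounded interval. So the bounds follow from (B1).
\end{proof}

The function $H$ is a submersion on $\overline A$, and $\deg(Q\circ H)<mN$ if $\deg Q<N$. Therefore (B1) and (B2) give
\begin{equation}\label{eq:comp}
[G\circ H]_{s,A}\lesssim[G]_{s,(-2^m,2^m)}\qquad(0<s<N).
\end{equation}

\begin{lemma}\label{lem:first}
If $s>\frac{m-2}{(m-1)p}$ and $G\in B^s_p(\R)$, then $G\circ H$ is of class $B^s_p$ near $0$.
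\end{lemma}

\begin{proof}
By \eqref{eq:comp} and \eqref{eq:scale}, $\omega_j(G\circ H)=O(2^{-jm(s-1/p)})$. The assumption on $s$ says that $m(s-1/p)>s-2/p$. Now apply Lemma~\ref{lem:loc}.
\end{proof}

\subsection{Polynomials}

\begin{lemma}\label{lem:poly}
Let $P$ be a homogeneous polynomial of degree $k$ and let $e=k-m+2$. Near the vertex of $K_l$,
\[
F_l(\chi P)=\Xi\circ H+W_P,\qquad W_P=w+cH^{e/m}\log|z|.
\]
Here $\Xi$ is smooth, $w$ is homogeneous of degree $e$ and smooth on $\overline{K_l}\setminus\{0\}$, and $c=0$ unless $e\in m\Z_{\ge0}$. We have $X_0W_P=P$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] all $\fd^k_i(P)$ vanish;
\item[(ii)] $P=X_0Q$ for a polynomial $Q$;
\item[(iii)] $W_P$ is zero or a polynomial of degree $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y=x\partial_x+y\partial_y$. Differentiating \eqref{eq:hom} at $\lambda=1$ gives
\[
(Y-e)F_l(\chi P)=F_l((Y\chi)P).
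\]
The function $(Y\chi)P$ is smooth and vanishes near $0$. As in Lemma~\ref{lem:ann}, the right side therefore equals $\Psi\circ H$ near $0$, with $\Psi$ smooth. Let $c$ be the Taylor coefficient of $h^{e/m}$ in $\Psi$ if $e\in m\Z_{\ge0}$, and let $c=0$ otherwise. The equation $(mh\partial_h-e)\Xi=\Psi-ch^{e/m}$ has a smooth solution. Indeed, we solve it term by term for the Taylor terms of degree less than $e/m$. For the remainder $\Psi_1$, which vanishes to order greater than $e/m$, we take $\frac1m\int_0^1\Psi_1(\lambda h)\lambda^{-e/m-1}d\lambda$. Then $Y-e$ annihilates $F_l(\chi P)-\Xi\circ H-cH^{e/m}\log|z|$ near $0$. This gives the decomposition, and $X_0W_P=P$ because $X_0H=0$.

Clearly (iii) implies (ii). If (ii) holds, then $F_l(\chi P)=\chi Q-F_l(QX_0\chi)$ is smooth up to the vertex, and so is $W_P$. The derivatives of $W_P$ of order greater than $e$ are then bounded and homogeneous of negative degree, so they vanish. This gives (iii).

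Finally, $X_0(z^a\bar z^b)=m(az^{a-1}\bar z^{b+m-1}+bz^{a+m-1}\bar z^{b-1})$. So a functional $P\mapsto\sum_{a=0}^kw_ac_a$ annihilates the range of $X_0$ if and only if
\[
aw_{a-1}+(e-a)w_{a+m-1}=0\quad\text{for }0\le a\le e.
\]
For $e\le0$ this is no restriction. For $e>0$ it forces $w_a=0$ on the residue classes of $m-1$ and $k+1$ modulo $m$. On each other class it determines all $w_a$ from the first one, and the resulting weights are those in \eqref{eq:d}. Thus the $\fd^k_i$ span the annihilator of the range, and (i) is equivalent to (ii).
\end{proof}

We choose $W_P$ to depend linearly on $P$, and we extend it linearly to all polynomials.

\subsection{The main local estimate}

\begin{proposition}\label{prop:local}
Let $0<s\le t$ and let $f\in B^t_p(\R^2)$ be supported in $\{|z|\le1/2\}$. Put $\gamma=t-2/p$ and $\beta=\gamma-m+2$.
\begin{itemize}
\item[(a)] $\big(2^{j\beta}\omega_j(F_lf)\big)_j\in\ell^p$ if and only if \eqref{eq:Z} holds for all $\fd^k_i$ with $k\le\gamma$.
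\item[(b)] $\big(2^{j\beta}\omega_j(\varphi_lf)\big)_j\in\ell^p$ if and only if \eqref{eq:Z} holds for $\fC^k_l$ for all $k\le\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $j$ we write $f=\chi P_j+R_j$, where $R_j=\chi\cdot(f-P_j)$.

\textbf{Step 1. The remainder.}
Take $\theta\in C_c^\infty(A)$ with $\sum_{i\ge0}\theta(2^iz)=1$ for $0<|z|\le1$. Then $R_j=\sum_iv_i(2^i\cdot)$, where $v_i=\theta\cdot R_j(2^{-i}\cdot)$. For $i\le j+2$, the norm $\|v_i\|_{B^t_p}$ is bounded by a multiple of the right side of \eqref{eq:jet2}. By \eqref{eq:hom} and Lemma~\ref{lem:ann}, for $z\in K\cap A$ and $2^{-m}<h<2^m$,
\begin{align*}
(F_lR_j)(2^{-j}z)&=\sum_{i=0}^{j+2}2^{i(m-2)}(F_lv_i)(2^{i-j}z),\\
(\varphi_lR_j)(2^{-jm}h)&=\sum_{i=0}^{j+1}2^{i(m-2)}(\varphi_lv_i)(2^{(i-j)m}h).
\end{align*}
We claim that the functions $(F_lv_i)(2^{i-j}\cdot)$ and $(\varphi_lv_i)(2^{(i-j)m}\cdot)$ have $t$-seminorms on these sets at most
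\[
C\,2^{-(j-i)m(t-1/p)}\|v_i\|_{B^t_p}.
\]
For $\varphi_l$ this follows from \eqref{eq:scale} and Lemma~\ref{lem:ann}. The same applies to $F_l$ when $i\ge j-1$. When $i\le j-2$ we have $(F_lv_i)(2^{i-j}z)=\Phi_i(2^{(i-j)m}H(z))$, and we use \eqref{eq:comp} first. This proves the claim.

By (B2) the $s$-seminorms obey the same bound. Put
\[
\delta=m(t-1/p)-\beta=(m-1)t+(m-2)(1-1/p)>0.
\]
We obtain
\[
2^{j\beta}\big(\omega_j(F_lR_j)+\omega_j(\varphi_lR_j)\big)
\lesssim\sum_{i=0}^{j+2}2^{-(j-i)\delta}\sum_{n=\min\{i,j\}}^{j+2}a_n
\lesssim\sum_{n=0}^{j+2}2^{-(j-n)\delta}a_n.
\]
The last sequence is in $\ell^p$.

\textbf{Step 2. The polynomial.}
Let $\widetilde P_j=\sum_{k\le\gamma}2^{j(\gamma-k)}P_{j,k}$. Under a dilation, each term $W_{P_{j,k}}$ is homogeneous modulo a polynomial, which the seminorm ignores. The smooth part in Lemma~\ref{lem:poly} contributes $O(|P_j|2^{-jmN})$ to $\omega_j$. Hence
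\[
2^{j\beta}\omega_j(F_l(\chi P_j))=[W_{\widetilde P_j}]_{s,K\cap A}+O(j2^{-j(mN-\beta)}),
\]
and $mN>\beta$. Consider the seminorm $P\mapsto[W_P]_{s,K\cap A}$ on the polynomials of degree at most $\gamma$. If it vanishes at $P$, then $W_P$ is a polynomial on $K\cap A$. Then $P=X_0W_P$ lies in the range of $X_0$, and so do its homogeneous parts $P^{(k)}$. By Lemma~\ref{lem:poly}, the kernel of this seminorm is therefore the kernel of $P\mapsto\sum_{k,i}|\fd^k_i(P^{(k)})|$. Two seminorms with the same kernel on a finite-dimensional space are equivalent. Together with Step 1, this proves (a).

In the same way, (F1) gives
\[
2^{j\beta}\omega_j(\varphi_l(\chi P_j))=\Big[\sum_{k\le\gamma}\frac{2^{j(\gamma-k)}\fC^k_l(P_{j,k})}{m^2k!}\,\xi_{(k-m+2)/m}\Big]_{s,(2^{-m},2^m)}+O(j2^{-j(mN-\beta)}).
\]
The functions $\xi_a$ are linearly independent modulo polynomials. This proves (b).
\end{proof}

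In the next statement, (D) and (C) are the conditions of Theorem~\ref{thm:main} at one saddle, with $f$ in the role of $\tilde f$. Part (b) is a local $L^p$ counterpart of \cite[Theorem~1.1]{FK1}.

\begin{corollary}\label{cor:local}
Let $s>0$ and let $f$ be supported in $\{|z|\le1/2\}$.
\begin{itemize}
\item[(a)] Let $f\in B^{s+m-2}_p$. Then $F_lf$ is of class $B^s_p$ at the vertex of $K$ if and only if {\rm(D)} holds.
\item[(b)] Let $f\in B_p^{ms+(m-2)(1-1/p)}$. Then $\varphi_lf$ is of class $B^s_p$ at $0$ if and only if {\rm(C)} holds for $S_l$.
\item[(c)] Let $f\in B^{s+m-2}_p$ and $s>\frac{m-2}{(m-1)p}$. If $\varphi_lf$ is of class $B^s_p$ at $0$ for all $0\le l<2m$, then {\rm(D)} holds.
\end{itemize}
\end{corollary}

\begin{proof}
The values of $t$ in (a) and (b) give $\beta=s-2/p$ and $\beta=m(s-1/p)$ respectively. The inequality $k\le\gamma$ is the same as $k-m+2\le\beta$. So (a) and (b) follow from Proposition~\ref{prop:local}, Lemma~\ref{lem:loc} and Remark~\ref{rem:seq}.

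In (c) take $t=s+m-2$. Then $\beta=s-2/p<m(s-1/p)$, so $(2^{j\beta}\omega_j(\varphi_lf))_j\in\ell^p$ by Lemma~\ref{lem:loc}. Thus \eqref{eq:Z} holds for all $\fC^k_l$ with $k\le\gamma$. By (F2) it holds for all $\fd^k_i$ with $k\le\gamma$, which is (D).
\end{proof}

\section{Global properties}\label{sec:global}

From now on $m$ is again the largest multiplicity in $M'$.

\begin{remark}\label{rem:box}
Let $f\in B^s_p(M)$ and $u=u_{g,f}$. In a flow box with coordinates $(y,\tau)$ we have $u=G(y)+\int_0^\tau f$, and the integral is in $B^s_p$ by (B1). So $u$ is in $B^s_p$ on the box if and only if $G\in B^s_p$. The same is true in a one-sided flow box along a saddle connection. Every orbit in $M^\circ$ is dense, so the following are equivalent:
\begin{itemize}
\item $g$ is in $B^s_p$ on some subinterval of $I$;
\item $u$ is in $B^s_p$ on some non-empty open subset of $M^\circ$;
\item $u$ is locally in $B^s_p$ on $M^\circ$;
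\item $g\in B^s_p(I)$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u=u_{g,f}$. A sector $S_l\subset M'$ is covered by its two \emph{sides} $S_l\cap K_l$ and $S_l\cap K_{l+1}$, one incoming and one outgoing. Near the saddle we have $X_0u=\tilde f$, and the level sets of $H$ in a side are connected. So on each side, near the saddle,
\begin{equation}\label{eq:side}
u=G(|H|)+F\tilde f,
\end{equation}
where $F$ is the operator of the corresponding cone and $G$ is a function on some interval $(0,\vep)$. By \eqref{eq:jump}, the functions of the two sides of $S_l$ satisfy
\begin{equation}\label{eq:inout}
G_{\mathrm{out}}-G_{\mathrm{in}}=\varphi_l\tilde f.
\end{equation}
Call a side \emph{good} if its function $G$ is of class $B^s_p$ at $0$. By Remark~\ref{rem:box}, this holds if and only if $u$ is in $B^s_p$ on a thin one-sided flow box along some, or equivalently every, compact arc of its separatrix. In particular, if $S'$ follows $S$, then the outgoing side of $S$ is good if and only if the incoming side of $S'$ is good.

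The numbers $\frac{\nu-2}{(\nu-1)p}$, $s+\nu-2$ and $\nu s+(\nu-2)(1-1/p)$ are non-decreasing in $\nu\ge2$. So Lemma~\ref{lem:first} and Corollary~\ref{cor:local}(a) apply at every saddle of $M'$, and Corollary~\ref{cor:local}(b) applies when $m_\sigma\le\mu$.

\textbf{Step 1. Necessity.}
Let $u\in B^s_p(M'_e)$. Then $g\in B^s_p(I)$ and all sides are good. By \eqref{eq:inout}, $\varphi_l\tilde f$ is of class $B^s_p$ at $0$ for every sector of $M'$. Corollary~\ref{cor:local}(b) gives (C). At each saddle choose one side and extend its function $G$ to $\R$. By \eqref{eq:side} and Lemma~\ref{lem:first}, $F\tilde f$ is of class $B^s_p$ at the vertex of this side. Corollary~\ref{cor:local}(a) gives (D).

\textbf{Step 2. Sufficiency along the connections.}
Assume $g\in B^s_p(I)$, (D) and (C). Then $u$ is locally in $B^s_p$ on $M^\circ$. The first and the last separatrix of a chain are not connections, so they lie in $M^\circ$. Hence the first and the last side of every chain are good.

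If a sector has multiplicity at most $\mu$, then (C), Corollary~\ref{cor:local}(b) and \eqref{eq:inout} show that one of its sides is good if and only if the other is. By the definition of $\mu$, a chain contains at most one sector of larger multiplicity. Moving inwards from both ends of the chain, we conclude that all its sides are good. So $u$ is in $B^s_p$ near every point of every connection, on each side that belongs to $M'$.

\textbf{Step 3. Sufficiency at the saddles.}
Near a saddle, each component of $M^\circ$ is a cone. It is covered by the cones $K_l$ whose ray lies in $M^\circ$ and by the sides whose ray lies in a connection. On each of these pieces $u=G\circ H+F_l\tilde f$, where $G$ is of class $B^s_p$ on a two-sided, respectively one-sided, neighbourhood of $0$. By Lemma~\ref{lem:first} and Corollary~\ref{cor:local}(a), $u$ is of class $B^s_p$ at the vertex of each piece. By Lemma~\ref{lem:loc} the same is true on their union. Thus $u\in B^s_p(M'_e)$.

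\textbf{Step 4. The estimate.}
The pairs $(g,f)\in B^s_p\times B^{t_*}_p$ that satisfy \eqref{eq:iet}, (D) and (C) form a Banach space with the norm $\|g\|+\|f\|+\mathcal N(f)$. By \eqref{eq:box}, the map $(g,f)\mapsto u_{g,f}$ is continuous into $L^1_{\mathrm{loc}}(M^\circ)$. By the closed graph theorem it is bounded into $B^s_p(M'_e)$.
\end{proof}

\begin{remark}\label{rem:all}
If $f\in B_p^{ms+(m-2)(1-1/p)}(M)$, then Step 1 gives (C) for all sectors of $M'$, whatever their multiplicity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(a)]
We construct $u_j\in C_c^\infty(M^\circ\setminus I)$, $j\ge j_0$, with three properties: the sum $u=\sum u_j$ is locally finite in $M^\circ$, the series $f=\sum Xu_j$ converges in $B^t_p$, and $u\notin B^s_p(M'_e)$. Then $\varphi_f=0$ and $u=u_{0,f}$. If some solution $u_{g,f}$ were in $B^s_p(M'_e)$, then $g\in B^s_p(I)$ would be $T$-invariant. Theorem~\ref{thm:main} would give $u_{g,0}\in B^s_p(M'_e)$, and hence $u=u_{g,f}-u_{g,0}\in B^s_p(M'_e)$, a contradiction.

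We use that $\|v(\lambda\,\cdot)\|_{B^t_p}=O(\lambda^{t-2/p})$ as $\lambda\to\infty$, for $v\in C_c^\infty(\R^2)$.

\textbf{Case 1: $t<s+m-2$.}
Take a sector $S\subset M'$ of multiplicity $m$ and a non-zero $w\in C_c^\infty(S\cap\{1<|z|<2\})$. Choose $\beta$ with $t-2/p-m+2<\beta<s-2/p$ and let $u_j=2^{-j\beta}w(2^j\cdot)$. Then $VXu_j=2^{-j(\beta+m-2)}(X_0w)(2^j\cdot)$, so $\sum\|Xu_j\|_{B^t_p}<\infty$. On the other hand $\omega_j(u;S)\asymp2^{-j\beta}$, so $u\notin B^s_p(M'_e)$ by Lemma~\ref{lem:loc}.

\textbf{Case 2: $\mu\ge2$ and $t<\mu s+(\mu-2)(1-1/p)$.}
Take two sectors $S$ and $S'$, in this order in one chain, with multiplicities at least $\mu$. There is $\beta<s-1/p$ such that $\beta>(t-2/p-\nu+2)/\nu$ for both multiplicities $\nu$. The orbit arcs that follow the chain from $S$ to $S'$ form a thin strip, on which $|H|$ extends to a first integral $h$.

Define $\kappa$ on the strip as follows. In $S$ it is a smooth function of $\arg z$, equal to $0$ near the incoming ray and to $1$ near the outgoing ray. In $S'$ these values are exchanged. In between, $\kappa=1$. Take a non-zero $b\in C_c^\infty(1,2)$ and let $u_j=2^{-j\beta}b(2^jh)\kappa$, extended by zero.

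The function $Xu_j$ is supported in $S\cup S'$. In either sector $X_0\kappa$ is homogeneous of degree $\nu-2$, so
\[
VXu_j=2^{-j\beta}\lambda^{2-\nu}v(\lambda\,\cdot),\qquad\lambda=2^{j/\nu},\quad v=b(|H|)X_0\kappa\in C_c^\infty(\R^2).
\]
Thus $\sum\|Xu_j\|_{B^t_p}<\infty$. Along the connection that leaves $S$ we have $u=\sum_j2^{-j\beta}b(2^jh)$. As $\beta<s-1/p$, Lemma~\ref{lem:loc} shows that this function of $h$ is not of class $B^s_p$ at $0$.
\end{proof}

\section{Regularity at a single point}\label{sec:point}

We will move an arbitrary short interval by an iterate of $T$ to a neighbourhood of the given point. The forward orbit may pass too close to a singularity of $\varphi_f$, and so may the backward orbit. The Roth condition prevents both from happening at once.

\subsection{Orbits of the interval exchange}
Let $\cE$ be the set of endpoints of the intervals $I_\alpha$. Let $J_0$ be an open subinterval of $I$ whose closure does not meet $\cE$. Parts (a) and (b) below are of a known kind (compare \cite{Bo,Kim}); we include the proofs.

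\begin{lemma}\label{lem:iet}
Let $T$ satisfy the Roth condition.
\begin{itemize}
\item[(a)] $|T^qy-y|\ge\vep_{2n}$ for all $y\in I$ and $1\le q\le n$.
\item[(b)] There is a function $n(\rho)\le\rho^{-1-o(1)}$, as $\rho\to0$, such that every orbit segment of length $n(\rho)$ meets every subinterval of $I$ of length $\rho$.
\item[(c)] Let $n$ be large, $\delta=\vep_{2n+1}/2$ and $x\in J_0$. Then $\dist(T^jx,\cE)\ge\delta$ holds either for all $0\le j\le n$ or for all $-n\le j\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Keane's condition implies that $T$ is minimal.

(a) On the atom $[a,b)$ of $\cP_q$ that contains $y$, the map $T^q$ is a translation by some $w\ne0$. If $|w|\ge b-a$, we are done. Otherwise $T^{-q}b=b-w$ if $w>0$, and $T^{-q}a=a-w$ if $w<0$. In both cases two division points of $\cP_{2q}$ are at distance $|w|$.

(b) Let $\Delta$ be an atom of $\cP_n$. It splits into at most $d+2$ intervals with constant return times to $\Delta$ \cite[Chapter~5]{CFS}. Their lengths $w_i$ and return times $h_i$ satisfy $w_ih_i\le|I|$. For $L\ge n$, the set of points of $\Delta$ with return time greater than $L$ is a union of atoms of $\cP_{2L}$. If it is non-empty, some $i$ therefore has $h_i>L$ and $w_i\ge\vep_{2L}/(d+2)$. For this $i$,
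\[
L<h_i\le(d+2)|I|/\vep_{2L}\le L^{1+o(1)}.
\]
Start with $L=n$ and repeat with $L=h_i$, at most $d+2$ times. It follows that all return times are at most some $n'\le n^{1+o(1)}$, uniformly in $\Delta$. By minimality, every orbit segment of length $n'$ meets every atom of $\cP_n$.

The shortest atom of $\cP_n$ has length at most $|I|/n$. Each atom of $\cP_{n+n'}$ is translated into it by some $T^j$ with $j<n'$, so it also has length at most $|I|/n$. Thus an interval of length $\rho$ contains an atom of $\cP_{n''}$ with $n''\le\rho^{-1-o(1)}$. Apply the previous paragraph to this atom.

(c) For large $n$ we have $\delta<\dist(J_0,\cE)$ and $2\delta<\min_\alpha|I_\alpha|$. Suppose that both alternatives fail. Let $j_1<0<j_2$ be the indices nearest to $0$ with $\dist(T^jx,\cE)<\delta$. Let $B$ be the open interval of radius $\delta$ around $T^{j_1+1}x$, and put $k=j_2-j_1-1\le2n-1$. Then $B\subset I$, and $T^k$ translates $B$ onto the interval of radius $\delta$ around $T^{j_2}x$.

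The interval $B$ contains an endpoint $v$ of some $TI_\alpha$, and $T^kB$ contains a point $w\in\cE$. Both are interior points of $I$. By Keane's condition, $y=T^{-k}w$ differs from $v$. As $|y-v|<2\delta$, the point $y$ lies in an interval $TI_\beta$ that has $v$ as an endpoint. So $T^{-k-1}w$ is at distance $|y-v|$ from an endpoint of $I_\beta$. This gives $\vep_{k+2}<2\delta=\vep_{2n+1}$, which is impossible.
\end{proof}

\subsection{Singularities of $\varphi_f$}

\begin{lemma}\label{lem:coc}
Let $f$, $r$, $t$ be as in Theorem~\ref{thm:point}, with $t\notin\Z$, and let $N>t$. Write $h(x)=\dist(x,\cE)$. Then $\varphi_f=\varphi'+\varphi''$, where
\begin{gather}
|D^k\varphi'(x)|\le C_k\,h(x)^{-1-k}\quad\text{for all }k\ge0,\label{eq:c1}\\
E(\varphi'',J)\le C|J|^th(x)^{r-t}\quad\text{if $J$ is centred at $x$ and }|J|\le h(x)/2.\label{eq:c2}
\end{gather}
For analytic saddles and $f\in C^\infty$, the estimate \eqref{eq:c1} holds with $\varphi'=\varphi_f$.
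\end{lemma}

\begin{proof}
Write $f=f'+f''$, where $f'\in C^\infty(M)$ and all derivatives of $f''$ of order less than $t$ vanish at the saddles. If $f$ is smooth, take $f''=0$. Put $\varphi'=\varphi_{f'}$ and $\varphi''=\varphi_{f''}$. As $x$ tends to an endpoint of $I_\alpha$, the orbit from $x$ to $Tx$ follows either a regular arc or a chain. So, near this endpoint, $\varphi_f$ is a finite sum of sector integrals $(\varphi_l\tilde f)(h(x))$ and of integrals over flow boxes. The latter are as smooth as $f$. It remains to estimate the sector integrals.

For $f''$, all $\fC^k_{\sigma,l}$ with $k<t$ vanish. Apply Proposition~\ref{prop:local}(b) with $p=\infty$ and $s=t$. Here $\beta=t-m_\sigma+2\ge m_\sigma r$. By \eqref{eq:scale}, the $t$-seminorm of the sector integral on $(3h/4,5h/4)$ is $O(h^{r-t})$. Now \eqref{eq:c2} follows from (B2), rescaled to $J$.

For $f'$ we use the classical treatment of fibre integrals by resolution of singularities \cite{Hi,Je}, which was applied to return times in \cite{KOZ}. It covers all analytic saddles, and perfect ones in particular. Normalize $H(\sigma)=0$. The sector integral is the density of the image under $|H|$ of the measure $\tilde f'\,dx\,dy$ on the sector. After finitely many blow-ups, $H$ has the form $\pm x^ay^b$, $a\ge1$, in local coordinates around each of its zeros. The Jacobian of the resolution has constant sign in each open quadrant. By a partition of unity, for small $h$ the density is a finite sum of the densities of the images under $x^ay^b$ of measures $\Theta\,dx\,dy$ on $\{x,y>0\}$, with $\Theta\in C_c^\infty(\R^2)$. Such a density equals
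\[
\frac1{ah}\int_0^\infty(x\Theta)\big((hy^{-b})^{1/a},y\big)\,dy.
\]
The operator $h\partial_h$ acts on the integrand as $a^{-1}x\partial_x$. So each power of $h\partial_h$, applied to the integral, gives a bounded function. This proves \eqref{eq:c1}.
\end{proof}

\subsection{Propagation of regularity}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We may lower $r$ slightly, so we assume that $t\notin\Z$.

\textbf{Step 1. Passing to the transversal.}
We show that, for some interior point $y_0\in I$ and all large $N$,
\begin{equation}\label{eq:y0}
E(g,(y_0-\rho,y_0+\rho))=O(\rho^r).
\end{equation}
Suppose that $u\in T^r(x_0)$. This property is preserved by smooth changes of chart and by adding a function of class $C^t$. Write $x_0=\psi_{\tau_0}y_0$ with $y_0$ in the interior of $I$. By \eqref{eq:box}, there is a polynomial $Q(y,\tau)$ such that the mean of $|g(y)-Q(y,\tau)|$ over the square of side $2\rho$ centred at $(y_0,\tau_0)$ is $O(\rho^r)$. For each $\rho$, some slice $\tau=\mathrm{const}$ has mean at most this large. This gives \eqref{eq:y0}.

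Suppose instead that $u$ is in $B^r_1$ on an open set. Then $g\in B^r_1(I)$ by Remark~\ref{rem:box}. So the function
\[
\Upsilon(y)=\int_{[y,y+Nh]\subset I}|\Delta^N_hg(y)|\,|h|^{-r-1}dh
\]
is integrable. By (B2) with $p=1$ and \eqref{eq:scale}, $E(g,J)\lesssim|J|^{r-1}\int_J\Upsilon$. Hence \eqref{eq:y0} holds at every Lebesgue point of $\Upsilon$.

\textbf{Step 2. Moving an interval to $y_0$.}
Fix a small $\eta>0$ and take $N>t$ so large that \eqref{eq:y0} holds and $\eta N\ge r+2$. Let $J$ be an interval of small length $\ell$ centred at $x\in J_0$. Put
\[
\rho=\ell^{1-3\eta},\qquad n=\lceil\ell^{-1+2\eta}\rceil,\qquad\delta=\vep_{2n+1}/2.
\]
For small $\ell$ we have $n\ge n(\rho)$ and $\delta\ge\ell^{1-\eta}$. Choose the time direction given by Lemma~\ref{lem:iet}(c). By Lemma~\ref{lem:iet}(b) there is $k$ in this direction with $|k|\le n$ and $|T^kx-y_0|<\rho$. All iterates $T^j$ with $j$ between $0$ and $k$ are translations on $J$. Iterating \eqref{eq:iet}, we get
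\begin{equation}\label{eq:three}
E(g,J)\le E(g,T^kJ)+\sum_jE(\varphi',T^jJ)+\sum_jE(\varphi'',T^jJ),
\end{equation}
where the sums run over $0\le j<k$ or over $k\le j<0$.

\textbf{Step 3. The three terms.}
Since $T^kJ\subset(y_0-2\rho,y_0+2\rho)$, the estimate \eqref{eq:y0} gives
\[
E(g,T^kJ)\lesssim\frac\rho\ell\,\rho^r=\ell^{\,r-3\eta(r+1)}.
\]
By \eqref{eq:c1} and Taylor's formula, the first sum in \eqref{eq:three} is at most a multiple of
\[
n\,\ell^N\delta^{-1-N}\le\ell^{\eta N-2}\le\ell^r.
\]
The points $T^jx$ are at distance at least $\delta$ from $\cE$. By Lemma~\ref{lem:iet}(a) they are also at distance at least $\delta$ from each other. As $t-r\ge1$, \eqref{eq:c2} bounds the second sum by a multiple of
\[
\ell^t\sum_{i=1}^n(i\delta)^{r-t}\lesssim\ell^r(\ell/\delta)^{t-r}\log n\lesssim\ell^r.
\]
In the case of analytic saddles the second sum is absent.

Thus $E(g,J)\lesssim|J|^\varrho$ with $\varrho=r-3\eta(r+1)$. By (B3), $g$ is locally of class $B^\varrho_\infty$ on $J_0$. By Remark~\ref{rem:box}, $g\in B^\varrho_\infty(I)$ and $u$ is locally in $B^\varrho_\infty$ on $M^\circ$. Since $\eta$ is arbitrarily small, the theorem follows.
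\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
If $0<r<\alpha_0$, then $u_{g,f}\in T^r(x)$ for all $x\in M^\circ$ by Remark~\ref{rem:box}. If $u_{g,f}\in T^r(x)$ for some $x\in M^\circ$, then $\alpha_0\ge r$ by Theorem~\ref{thm:point}. This proves (a).

If $s<s_p$, then $g\in B^s_p(I)$ and (D) and (C) hold, so Theorem~\ref{thm:main} applies. Conversely, let $u_{g,f}\in B^s_p(M'_e)$. Then $u_{g,f}$ is locally in $B^r_1$ for all $r<s$, so $\alpha_0\ge s$ by Theorem~\ref{thm:point}. Theorem~\ref{thm:main} and Remark~\ref{rem:all} give $\alpha_2\ge s-2/p$ and $\alpha_1\ge s-1/p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
(a) Here $\mu=1$, so $t_*=s+m-2$ and (C) is empty. All separatrices lie in $M^\circ$, so all sides are good. By \eqref{eq:inout} and Corollary~\ref{cor:local}(c), condition (D) holds. Theorem~\ref{thm:main} gives $u_{g,f}\in B^s_p(M)$. The estimate follows from the closed graph theorem, applied to the closed subspace of all pairs $(g,f)$ that satisfy \eqref{eq:iet}.

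(b) Combine Theorem~\ref{thm:point} with (a) and Remark~\ref{rem:all}, for $p=\infty$ and $s=\varrho$, and let $\varrho\to r$.
\end{proof}

\appendix
\section{Limits of the hypotheses}

The first two examples come from a construction by fast rational approximation, in the manner of Anosov and Katok \cite{AK}.

Take a cyclic cover of degree $m$ of $\T^2=\R^2/\Z^2$, totally branched over $0$ and $(1/2,0)$, and compose it with multiplication by $2$. This gives a holomorphic map $\pi:M\to\T^2$ with two branch points, both of order $m$ and both over $0$. Fix an area form $\omega$ on $M$. For irrational $\vartheta$ define $X$ by $\iota_X\omega=\pi^*(dy-\vartheta\,dx)$. Its saddles are perfect of multiplicity $m$, and it has no saddle connections. For a function $U$ on $\T^2$,
\[
X(U\circ\pi)=\mathcal W\cdot(Y_\vartheta U)\circ\pi,\qquad Y_\vartheta=\partial_x+\vartheta\partial_y,\quad\mathcal W=\pi^*(dx\wedge dy)/\omega.
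\]

We construct nested closed intervals $\Theta_n$. Given $\Theta_{n-1}$, take a reduced fraction $a_n/b_n$ in its interior and put $L_n=b_ny-a_nx\bmod1$. Choose any $G_n\in C^\infty(\R/\Z)$ such that $U_n=G_n\circ L_n$ has $\|U_n\|_{L^1}\le2^{-n}$. We have $Y_\vartheta U_n=(b_n\vartheta-a_n)G_n'\circ L_n$. So there is an interval $\Theta_n\subset\Theta_{n-1}$ that misses the $n$-th rational number and on which $\|Y_\vartheta U_n\|_{C^n}\le2^{-n}$. Any $\vartheta\in\bigcap_n\Theta_n$ is irrational. For this $\vartheta$, the function $u=\sum_nU_n\circ\pi$ solves $Xu=f$, where
\[
f=\mathcal W\sum_n(Y_\vartheta U_n)\circ\pi\in C^\infty(M).
\]
If every $G_n$ vanishes near $0$, then $f$ is flat at the saddles.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(b)]
We first show that $G\mapsto G\circ H$ is unbounded from $B^s_p(\R)$ to $B^s_p$ of a disc around $0$. Take a non-zero $b\in C_c^\infty(1,2)$ and let $G=b(2^{qm}\cdot)$, so that $\|G\|_{B^s_p}\asymp2^{qm(s-1/p)}$. For large $\lambda$, the function $b(\lambda H)$ vanishes on a fixed open subset of $A$. By (B2) its seminorm on $A$ is then comparable to its norm. Restricting to a flow box around a separatrix gives $[b(\lambda H)]_{s,A}\gtrsim\lambda^{s-1/p}$. Hence, for $j_0\le j\le q-j_0$,
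\[
[G\circ H]_{s,2^{-j}A}\gtrsim2^{j(s-2/p)}\,2^{(q-j)m(s-1/p)}\gtrsim\|G\|_{B^s_p},
\]
because $s\le s_0$ means $s-2/p\ge m(s-1/p)$. Summing over $j$, we see that the ratio of the two norms is at least $cq^{1/p}$ for large $q$.

Let $\mathbb D$ be a small disc around a branch point. There $L_n\circ\pi=H$, after a linear change of the coordinate. So we can choose $G_n$, vanishing near $0$, with $\|U_n\|_{B^s_p(\T^2)}$ as small as we like and $\|U_n\circ\pi\|_{B^s_p(\mathbb D)}$ as large as we like. We arrange that, on some annulus $\mathbb D_n\subset\mathbb D$ whose closure omits the branch point,
\[
\|U_n\circ\pi\|_{B^s_p(\mathbb D_n)}\ge n+1+\sum_{i<n}\|U_i\circ\pi\|_{B^s_p(\mathbb D)}.
\]
We also arrange that $\|U_n\|_{B^s_p(\T^2)}\le2^{-n}$ and $\|U_n\circ\pi\|_{B^s_p(\mathbb D_i)}\le2^{-n}$ for $i<n$. Then $u$ is locally in $B^s_p$ on $M^\circ$, so $g\in B^s_p(I)$. But $\|u\|_{B^s_p(\mathbb D_n)}\ge n$ for all $n$.
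\end{proof}

\begin{proposition}\label{prop:liou}
There are a flow without saddle connections, a function $f\in C^\infty(M)$ and a point $x_0\in M^\circ$ such that some solution $u_{g,f}$ lies in $T^r(x_0)$ for every $r$, although $g$ is essentially unbounded.
\end{proposition}

\begin{proof}
Fix a point $x_0$ that is not a branch point. In the construction take $G_n\ge0$ with maximum $n$, vanishing on a neighbourhood of $L_n(\pi x_0)$. Make its support so small that $\|U_n\|_{L^1}\le2^{-n}$ and that the integral of $U_n$ over the ball of radius $\rho$ around $\pi x_0$ is at most $2^{-n}\rho^n$ for all $\rho\le1$. The terms with $n<r+2$ vanish near $x_0$, so $u\in T^r(x_0)$ with $Q=0$. Each $U_n$ attains the value $n$ on the circle $x=1/2$, which avoids $0$. So $u$ is not locally essentially bounded on $M^\circ$, and by \eqref{eq:box} $g$ is not essentially bounded.
\end{proof}

\begin{remark}\label{rem:finger}
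At a general analytic saddle, the estimate of Corollary~\ref{cor:min}(a) need not hold with any loss that is independent of $s$. Let $H=x(y^2+x^4)$. Take $\kappa\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $b$ as above. Put $u_h=b(H/h)\kappa(y/x)$ for $x>0$ and $u_h=0$ otherwise. This function is smooth, and its support shrinks to the saddle as $h\to0$, so $g=0$. The function $Xu_h=b(H/h)\,X(\kappa(y/x))$ is supported where $|z|\asymp h^{1/3}$, and rescaling gives $\|Xu_h\|_{C^t}\lesssim h^{(1-t)/3}$. On the line $x=h^{1/5}$ we have $u_h=b(1+h^{-4/5}y^2)$, so $\|u_h\|_{C^s}\gtrsim h^{-2s/5}$. An estimate $\|u_h\|_{C^s}\le C\|Xu_h\|_{C^t}$ therefore requires $t\ge1+6s/5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} D.\,V. Anosov, A.\,B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{Bo} M. Boshernitzan, \emph{A condition for minimal interval exchange maps to be uniquely ergodic}, Duke Math. J. 52 (1985), 723--752.

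\bibitem{CZ} A.\,P. Calder\'on, A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\bibitem{Ca} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{CFS} I.\,P. Cornfeld, S.\,V. Fomin, Ya.\,G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{DS} R.\,A. DeVore, R.\,C. Sharpley, \emph{Besov spaces on domains in $\R^d$}, Trans. Amer. Math. Soc. 335 (1993), 843--864.

\bibitem{Fo1} G. Forni, \emph{Solutions of the cohomological equation for area-preserving flows on compact surfaces of higher genus}, Ann. of Math. 146 (1997), 295--344.

\bibitem{Fo2} G. Forni, \emph{Sobolev regularity of solutions of the cohomological equation}, Ergodic Theory Dynam. Systems 41 (2021), 685--789.

\bibitem{FK1} K. Fr\k{a}czek, M. Kim, \emph{Solving the cohomological equation for locally Hamiltonian flows, part I -- local obstructions}, arXiv:2305.16884.

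\bibitem{FK2} K. Fr\k{a}czek, M. Kim, \emph{Solving the cohomological equation for locally Hamiltonian flows, part II -- global obstructions}, arXiv:2306.02340.

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem{JTW} S. Janson, M. Taibleson, G. Weiss, \emph{Elementary characterizations of the Morrey--Campanato spaces}, Lecture Notes in Math. 992, Springer, 1983, 101--114.

\bibitem{Je} P. Jeanquartier, \emph{D\'eveloppement asymptotique de la distribution de Dirac attach\'ee \`a une fonction analytique}, C. R. Acad. Sci. Paris 271 (1970), 1159--1161.

\bibitem{KOZ} A. Kanigowski, A. Okunev, R. Zelada, \emph{Weak mixing for area preserving flows on surfaces}, arXiv:2602.15719.

\bibitem{Kim} D.\,H. Kim, \emph{Diophantine type of interval exchange maps}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1201.3269.

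\bibitem{Ko} V.\,A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{LMM} R. de la Llave, J.\,M. Marco, R. Moriy\'on, \emph{Canonical perturbation theory of Anosov systems and regularity results for the Livsic cohomology equation}, Ann. of Math. 123 (1986), 537--611.

\bibitem{MMY} S. Marmi, P. Moussa, J.-C. Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005), 823--872.

\bibitem{MMY2} S. Marmi, P. Moussa, J.-C. Yoccoz, \emph{Linearization of generalized interval exchange maps}, Ann. of Math. 176 (2012), 1583--1646.

\bibitem{MY} S. Marmi, J.-C. Yoccoz, \emph{H\"older regularity of the solutions of the cohomological equation for Roth type interval exchange maps}, Comm. Math. Phys. 344 (2016), 117--139.

\bibitem{Ro} R. Roussarie, \emph{Mod\`eles locaux de champs et de formes}, Ast\'erisque 30 (1975).

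\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\end{thebibliography}

\end{document}
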